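\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\IC{{\mathbb C}}
\def\ID{{\mathbb D}}
\def\IS{{\mathbb S}}
\def\IA{{\mathbb A}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cL{{\mathcal L}}
\def\Mod{{\rm mod}}
\def\capa{{\rm cap}}
\def\diam{{\rm diam}\,}
\def\dist{{\rm dist}}
\def\pf{\noindent{\bf Proof.} }
\def\eop{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Distortion and capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a self-homeomorphism of the disk with finite distortion, bounded by $K$ outside a set $E$. Kl\'en and Martin showed that $f$ has the boundary values of a quasiconformal map when $E$ is $Q$-separated in modulus. We show that this map can be taken $K\coth^2Q$-quasiconformal. The bound is best possible for all $K$ and $Q$, both in the disk and on Riemann surfaces. We then replace separation by a necessary and sufficient condition: a uniform bound $M$ for the capacities of hyperbolic unit disks, computed with functions whose gradient vanishes on $E$. The resulting estimate is $CKM^2$, and the exponent is optimal. This characterisation holds for every measurable set if the distortion is locally exponentially integrable, and for every homeomorphism of finite distortion if $E$ is a locally finite union of domains. An example shows that it fails when both assumptions are dropped.
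\end{abstract}

\section{Introduction}

A quasiconformal self-map of the unit disk $\ID$ has quasisymmetric boundary values on the circle $\IS$, whereas a homeomorphism of finite distortion need not have boundary values at all; see \cite{AIM} for both theories. In surgery, and in the degeneration of Riemann surfaces, one meets an intermediate situation. The distortion is at most $K$ outside an exceptional set $E$ and is uncontrolled on $E$.

Kl\'en and Martin \cite{KM} proved that if $E$ can be enclosed by disjoint rings of modulus at least $Q$, then the boundary values exist and have a quasiconformal extension with distortion at most
\begin{equation}\label{old}
K\Big(1+\frac{4\beta_0}{Q}\Big)\Big(1+\frac{4\beta_0K}{Q}\Big),\qquad \beta_0=2.4984\ldots
\end{equation}
They obtained the same bound for maps of Riemann surfaces whose large distortion lies in a Jordan domain. We know of no later improvement. For related work see Ohtake \cite{O}, on deformations which are conformal on a given set, and Kahn, Pilgrim and Thurston \cite{KPT}, on the surfaces which contain a given subsurface.

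Here we find the sharp form of (\ref{old}), and then determine which exceptional sets admit a theorem of this kind.

\section{Separation and capacity}

We write $\IA(r,1)=\{r<|z|<1\}$ and normalise the modulus of a ring by $\Mod\,\IA(r,1)=\log 1/r$. Homeomorphisms are onto and preserve orientation, and $C$ denotes absolute constants. For a homeomorphism $f$ of $\IS$ or $\overline\ID$, let $K^*(f)\in[1,\infty]$ be the least maximal distortion of a quasiconformal extension of $f|\IS$. It is finite exactly when $f|\IS$ is quasisymmetric. It is submultiplicative, unchanged by taking inverses, and lower semicontinuous under uniform convergence. Riemann maps carry this notation, and all our results, to Jordan domains.

As in \cite{KM}, a set $E\subset\ID$ is {\em $Q$-separated in modulus} if there are countably many disjoint rings $A_i\subset\ID$ with $\Mod\,A_i\ge Q$ such that the bounded components $D_i$ of $\IC\setminus A_i$ cover $E$.

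Let $\lambda=2/(1-|z|^2)$ be the hyperbolic density and $B(a,s)$ the open hyperbolic disk of centre $a$ and radius $s$. We call $B(a,1)$ a {\em unit ball}. Put $\cD(u)=\int|\nabla u|^2$. Given a measurable set $E$ and a unit ball $B$, call $u\in W^{1,2}_0(\ID)$ {\em admissible} if $u=1$ a.e.\ on $B$ and $\nabla u=0$ a.e.\ on $E$. Define
\[
\capa_E(B)=\inf\{\cD(u):u\mbox{ admissible}\},\qquad M(E)=\sup_B\,\capa_E(B),
\]
with $\inf\emptyset=\infty$. Thus $E$ is treated as a perfect conductor. The number $M(E)$ is conformally invariant, and $M(E)\ge M(\emptyset)=2\pi/\log\coth\frac12>1$. We shall compare it with
\[
\Lambda(E)=\sup\{K^*(f): f:\ID\to\ID\mbox{ quasiconformal},\ \mu_f=0\mbox{ a.e.\ off }E\}.
\]

Finally, $E$ is {\em tame} if $O\subset E\subset\overline O$ for an open set $O$ such that each compact subset of $\ID$ meets only finitely many components of $O$. No regularity of $\partial O$ is required.

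\section{Three problems}

\noindent{\bf Problem A.} {\em Let $g$ be a $K$-quasiconformal map of a ring $U\subset\ID$ with outer boundary $\IS$ onto $\IA(e^{-m},1)$, with $g(\IS)=\IS$. Find the best bound for $K^*(g)$.}

\medskip

These are the {\em germs} of \cite{KM}, where one finds the bound $K(1+4\beta_0/m)$ and a conformal example with $K^*(g)=\coth m$. The answer is $K\coth m$ (Theorem \ref{germ}). By welding, the case $K=1$ is equivalent to a theorem of Krushkal on univalent functions, and we claim no novelty for it.

\medskip

\noindent{\bf Problem B.} {\em Find the best bound which can replace (\ref{old}).}

\medskip

The answer, in Theorems \ref{sharp} and \ref{surface}, is
\[
K\coth^2Q .
\]
This is linear in $K$, where (\ref{old}) is quadratic, and it tends to $K$ exponentially fast as $Q\to\infty$.

\medskip

\noindent{\bf Problem C.} {\em Characterise the sets $E$ for which bounded distortion outside $E$ forces quasisymmetric boundary values.}

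\medskip

Problem 3 of \cite{KM} asks for sufficient conditions. Theorem \ref{main} shows that the necessary and sufficient one is $M(E)<\infty$, and that
\[
C^{-1}M(E)^{1/2}\le\Lambda(E)\le CM(E)^2,
\]
with both exponents optimal. The condition allows some dense open sets, and it excludes every cusp reaching $\IS$. For sufficiency we assume that $E$ is tame or that the distortion is locally exponentially integrable. Section \ref{gap} shows that some such assumption is needed. We do not have a characterisation when both the set and the map are arbitrary.

\subsection{Mappings of finite distortion}

A homeomorphism $f\in W^{1,1}_{loc}$ has {\em finite distortion} if $|Df|^2\le K(z,f)J(z,f)$ a.e., where $1\le K(z,f)<\infty$. It is $K$-quasiconformal on any domain where $K(z,f)\le K$ a.e. The distortion is {\em locally exponentially integrable} if every compact set $S$ has a $p>0$ with $\int_Se^{pK(z,f)}<\infty$. This holds for all diffeomorphisms and all locally quasiconformal maps.

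\begin{lemma}\label{change}
If $f:\ID\to\ID$ is a homeomorphism of finite distortion and $u$ is Lipschitz with compact support in $\ID$, then $u\circ f^{-1}\in W^{1,1}$ and $\cD(u\circ f^{-1})\le\int K(z,f)|\nabla u|^2$.
\end{lemma}

\pf By Hencl and Koskela \cite{HK}, $g=f^{-1}$ lies in $W^{1,1}_{loc}$ and has finite distortion. So $u\circ g\in W^{1,1}$, and its gradient vanishes a.e.\ where $J_g=0$. By the Gehring--Lehto theorem $g$ is differentiable a.e. Let $P$ be the set where it is differentiable with $J_g>0$. The area formula gives $\int_P(\eta\circ g)J_g\le\int\eta$ for Borel $\eta\ge0$. In particular null sets have null preimages in $P$. Hence the chain rule applies a.e.\ in $P$ and gives $|\nabla(u\circ g)|^2\le|\nabla u(g)|^2K(g,f)J_g$. Now integrate. \eop

\section{Extension of germs}

\subsection{Conformal germs}

The next lemma is Krushkal's. See \cite[Proposition 2.3]{Kr2} for the statement, and \cite{Kr1} for his approach to such estimates through the pluricomplex Green function. We give an elementary proof. It uses the first variation formula \cite[Chapter 4]{GL}: for a quasiconformal map $h$ between Jordan domains,
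\begin{equation}\label{first}
\log K^*(h)=2\sup\Big|\int\mu_h\varphi\Big|+O(\|\mu_h\|_\infty^2)\quad\mbox{as }\|\mu_h\|_\infty\to0,
\end{equation}
the supremum being over holomorphic $\varphi$ with $\int|\varphi|=1$.

\begin{lemma}\label{krushkal}
Let $F(z)=z+\sum_{n\ge0}\alpha_nz^{-n}$ be univalent in $\{|z|>1\}$. For $s>0$ put $h_s(\zeta)=F(e^s\zeta)$, $\zeta\in\IS$, and let $\Omega_s$ be the interior of $h_s(\IS)$. Then $h_s$ has a $\coth s$-quasiconformal extension $\ID\to\Omega_s$.
\end{lemma}

\pf Let $\varphi\not\equiv0$ be holomorphic in $\Omega_s$, and let $q_0$ be the constant Laurent coefficient of $q(z)=\varphi(F(z))(zF'(z))^2$. We claim that
\begin{equation}\label{area}
\int_{\Omega_s}|\varphi|\ge\pi|q_0|\sinh 2s .
\end{equation}
Fix $t\in(0,s)$ such that $\varphi\neq0$ on $\partial\Omega_t$. Dividing by a finite Blaschke product and taking a square root, write $\varphi=w_1'w_2'$ on $\overline{\Omega_t}$, with $w_1,w_2$ holomorphic and $|w_1'|=|w_2'|$ on $\partial\Omega_t$. Let $w_1\circ F=\sum a_nz^n$ and $w_2\circ F=\sum b_nz^n$, with $n\in\mathbb Z$. Then $q_0=-\sum n^2a_nb_{-n}$ and
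\[
I(t):=\frac1{2\pi}\int_0^{2\pi}|q(e^{t+i\theta})|\,d\theta=\sum n^2e^{2nt}|a_n|^2=\sum n^2e^{2nt}|b_n|^2 .
\]
Since $\pi\sum ne^{2n\tau}|a_n|^2=\int_{\Omega_\tau}|w_1'|^2$ for $0<\tau<t$, we have $\sum n|a_n|^2\ge0$. Likewise $\sum n|b_n|^2\ge0$. So with $c_n=n^2e^{2nt}-n\sinh2t\ge0$, both $\sum c_n|a_n|^2$ and $\sum c_n|b_n|^2$ are at most $I(t)$. For $n\ge1$, as $\sinh 2nt\ge n\sinh 2t$,
\[
c_nc_{-n}=n^4+2n^3\sinh2t\,\sinh2nt-n^2\sinh^22t\ge n^4\cosh^22t .
\]
The Cauchy--Schwarz inequality now gives $|q_0|\cosh2t\le I(t)$. Since $\int_{\Omega_s}|\varphi|\ge2\pi\int_0^sI(t)\,dt$, this proves (\ref{area}).

Take a smooth compactly supported vector field $V$ with $V(F(z))=zF'(z)$ near $\partial\Omega_s$. For small real $\delta$, its time $\delta$ flow maps $\Omega_s$ onto $\Omega_{s+\delta}$, with boundary values $h_{s+\delta}\circ h_s^{-1}$ and Beltrami coefficient $\delta V_{\bar w}+O(\delta^2)$. Green's formula gives $\int_{\Omega_s}V_{\bar w}\varphi=\pi q_0$. By (\ref{first}) and (\ref{area}),
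\[
|\log K^*(h_{s+\delta})-\log K^*(h_s)|\le\frac{2|\delta|}{\sinh2s}+O(\delta^2).
\]
The extension $e^s\zeta+\sum\alpha_ne^{-ns}\bar\zeta^n$ shows that $K^*(h_s)\to1$ as $s\to\infty$. Therefore $\log K^*(h_s)\le\int_s^\infty2\,dt/\sinh2t=\log\coth s$. \eop

\subsection{Quasiconformal germs}

\begin{theorem}\label{germ}
If $g$ is as in Problem A, then $K^*(g)\le K\coth m$. Equality is possible for every $K\ge1$ and $m>0$.
\end{theorem}

\pf Suppose first that $g$ is conformal. Glue $\ID$ to $\{|z|>1\}\cup\{\infty\}$ by identifying $z\in U$ with $e^mg(z)$, and uniformise the resulting sphere. We obtain $F$ as in Lemma \ref{krushkal} and a conformal map $\Psi:\ID\to\Omega_m$ with $\Psi=h_m\circ g$ on $\IS$. So $K^*(g)\le\coth m$.

In general, let $h$ be a $K$-quasiconformal self-map of $\ID$ with $\mu_h=\mu_g$ on $U$ and $\mu_h=0$ elsewhere. Then $g\circ h^{-1}$ maps $h(U)$ conformally onto $\IA(e^{-m},1)$, and the first case applies to it. For equality see Section \ref{ellipses}. \eop

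Next we pass through the same round annulus twice. This avoids any estimate of the modulus of an image ring, which is the origin of the second factor $K$ in (\ref{old}).

\begin{lemma}\label{surgery}
Let $f:\overline\Delta\to\overline{\Delta'}$ be a homeomorphism of closed Jordan domains. Suppose $f$ is $K$-quasiconformal on a ring $U\subset\Delta$ with outer boundary $\partial\Delta$ and $\Mod\,U\ge Q$. Then $K^*(f)\le K\coth^2Q$.
\end{lemma}

\pf We may assume $\Delta=\Delta'=\ID$ and, shrinking $U$, that $\Mod\,U=Q$. Let $g:U\to\IA(e^{-Q},1)$ be conformal with $g(\IS)=\IS$. Theorem \ref{germ} gives $K^*(g)\le\coth Q$ and $K^*(g\circ f^{-1})\le K\coth Q$. \eop

\section{Separation in modulus}

As in \cite{KM}, we now replace the map inside each ring.

\begin{theorem}\label{sharp}
Let $f:\ID\to\ID$ be a homeomorphism of finite distortion, with $K(z,f)\le K$ a.e.\ outside a set which is $Q$-separated in modulus. Then $f$ extends to a homeomorphism of $\overline\ID$ and
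\[
K^*(f)\le K\coth^2Q .
\]
For no $K\ge1$ and $Q>0$ can this bound be lowered.
\end{theorem}

\pf The simply connected domains $A_i\cup D_i$ are pairwise disjoint or nested. There is no infinite increasing chain of them, since by Gr\"otzsch's inequality a nondegenerate continuum would then be separated from $\IS$ by a ring of infinite modulus. Keeping only the maximal ones, we may assume they are disjoint. Then $f$ is $K$-quasiconformal on each $A_i$.

Fix $0<Q'<Q$ and put $K'=K\coth^2Q'$. Split $A_i$ by an analytic Jordan curve $\gamma_i$ into an inner ring of modulus at least $Q'$ and an outer ring of modulus at least $Q-Q'$. Let $\Delta_i$ be the interior of $\gamma_i$. By Lemma \ref{surgery} we can replace $f$ in $\Delta_i$ by a $K'$-quasiconformal map onto $f(\Delta_i)$ with the same values on $\gamma_i$. Let $F_n$ be the result of the first $n$ replacements, and $F$ the result of all of them.

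The image of the outer ring surrounds $f(\Delta_i)$ and has modulus at least $(Q-Q')/K$. The length--area inequality gives
\[
(\diam f(\Delta_i))^2\le\frac{2\pi K}{Q-Q'}\,|f(A_i)| ,
\]
and the areas on the right are summable. Hence $F_n\to F$ uniformly, so the bijection $F$ is a homeomorphism. Also $|F(z)-f(z)|\to0$ as $|z|\to1$.

Analytic curves are removable for quasiconformal maps, so $F_n\in W^{1,1}_{loc}$. Moreover
\[
\sum_i\int_{\Delta_i}|DF|\le\sum_i\big(K'|\Delta_i|\,|f(\Delta_i)|\big)^{1/2}\le\pi\sqrt{K'} .
\]
It follows that $F_n\to F$ in $W^{1,1}_{loc}$, with $DF=Df$ a.e.\ outside $\bigcup\Delta_i$. Thus $F$ is $K'$-quasiconformal and extends homeomorphically to $\overline\ID$. So does $f$, with the same boundary values. Let $Q'\to Q$. Sharpness is shown in Section \ref{ellipses}. \eop

\section{Capacity and extension}

Without disjoint rings the replacement argument is unavailable. Instead we show that the potentials of different unit balls cannot overlap very much. This permits a length--area comparison with Teichm\"uller maps.

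\subsection{Test functions}

Fix a maximal set of points $a_j$ at mutual hyperbolic distances at least $1$. The balls $B_j=B(a_j,1)$ cover $\ID$, and the disks $B(a_j,2)$ have bounded overlap.

\begin{lemma}\label{test}
Let $u\in W^{1,2}_0(\ID)$ and $B=B(a,1)$.
\begin{enumerate}
\item[(i)] If $u$ is admissible for $\capa_E(B)$, there is an admissible $v$ with $0\le v\le1$ and $\cD(v)\le4\cD(u)$ which vanishes outside $B(a,1+C\cD(u))$.
\item[(ii)] If $u$ is continuous, at most $C(1+\cD(u))$ of the $B_j$ can be joined to $B$ by a connected subset of $\{u\ge1\}$. In particular, connected subsets of $\{u\ge1\}$ have hyperbolic diameter at most $C(1+\cD(u))$.
\end{enumerate}
\end{lemma}

\pf Put $e=|\nabla u|^2+\lambda^2u^2$. Hardy's inequality gives $\int e\le5\cD(u)$. The one-dimensional Sobolev inequality on hyperbolic circles gives, for $R>1$,
\[
\int_1^R\max_{\partial B(b,s)}u^2\,ds\le C\int_{B(b,R)}e .
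\]
For (i), take $b=a$. There is a circle of radius between $1$ and $1+C\cD(u)$ on which the trace of $u$ is at most $1/2$. Let $v=\min\{1,(2u-1)_+\}$ inside it and $v=0$ outside.

For (ii), discard the boundedly many $j$ for which $B(a_j,2)$ meets $B$. For the other indices in question, $\{u\ge1\}$ meets every circle $\partial B(a_j,s)$ with $1<s<2$. So $1\le C\int_{B(a_j,2)}e$, and we sum over $j$. \eop

\subsection{An extension criterion}

The following theorem requires no regularity of the homeomorphism.

\begin{theorem}\label{criterion}
Let $f:\ID\to\ID$ be a homeomorphism and $K,M\ge1$. Suppose that for each unit ball $B$ there is a continuous $u$ with compact support in $\ID$ such that $u\ge1$ on $B$, both $u$ and $u\circ f^{-1}$ lie in $W^{1,2}$, and
\[
\cD(u)+K^{-1}\cD(u\circ f^{-1})\le M .
\]
Then $f$ extends to a homeomorphism of $\overline\ID$ and $K^*(f)\le CKM^2$.
\end{theorem}

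The main step is the next lemma.

\begin{lemma}\label{overlap}
Under these hypotheses there are nonnegative $v_j\in W^{1,2}_0(\ID)$, with $v_j\ge1$ a.e.\ on $f(B_j)$ and $\cD(v_j)\le4KM$, such that almost every point lies in at most $CM$ of the sets $\{v_j>0\}$.
\end{lemma}

\pf Write $\tilde u=u\circ f^{-1}$. Let $\cL$ be the space of continuous compactly supported $u$ with $u,\tilde u\in W^{1,2}$. Give it the quadratic form $\cE(u)=\cD(u)+\cD(\tilde u)/K$, and let $H$ be its Hilbert space completion. The map $u\mapsto\tilde u$ extends boundedly from $H$ to $W_0^{1,2}(\ID)$. Let $u_j$ be the element of least norm in the closure $\mathcal C_j$ of the convex set $\{u\in\cL:u\ge1\mbox{ on }B_j\}$, and put $v_j=(2\tilde u_j-1)_+$. Since $\cE(u_j)\le M$, only the overlap needs proof.

Suppose that $J$ is a finite set of indices and that $\tilde u_j>1/2$ on a set $Z$ of positive area for all $j\in J$. We must show $\#J\le CM$. We may assume $Z\subset f(B_k)$ for some $k$. Let $\ell(u)$ be the mean of $\tilde u$ over $Z$, and take $g\in H$ with $\cE(g,\cdot)=\ell$. Choose $g_n\in\cL$ with $g_n\to g$, and put $t=1/(2M)$.

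Replace $g_n$ by $t$ on each component of $\{g_n>t\}$ which misses $B_k$. The new function is in $\cL$, its energy is no larger, and $\ell(g_n)$ is unchanged. As
\[
\cE(g_n-g)=\cE(g_n)-2\ell(g_n)+\cE(g),
\]
we still have $g_n\to g$. With $p_n=\min\{g_n,t\}$,
\[
\cE(p_n)=\cE(g_n,p_n)=\ell(p_n)+o(1)\le t+o(1).
\]
Hence $\cD(p_n/t)\le4M$ for large $n$. Every component of $\{g_n>t\}$ now meets $B_k$. By Lemma \ref{test}(ii), $\{g_n>t\}$ meets at most $C_1M$ of the $B_j$, with $C_1$ absolute.

If $\#J>C_1M$, some $j\in J$ therefore has $g_n\le t$ on $B_j$ for infinitely many $n$. For these $n$ and all $\delta>0$ we have $u_j+\delta(tu_j-g_n)\in\mathcal C_j$. Minimality of $u_j$ gives $\cE(u_j,g_n)\le t\cE(u_j)\le1/2$. In the limit $\ell(u_j)\le1/2$, contrary to the choice of $Z$. \eop

\noindent{\bf Proof of Theorem \ref{criterion}.} {\em Boundary values.} By Lemma \ref{test}(ii), the images of unit balls have uniformly bounded hyperbolic diameter. We show the same for their preimages.

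Let $d_j$ be the Euclidean diameter of $f(B_j)$. Integrating over the horizontal and vertical lines which meet $f(B_j)$ gives $d_j\le2\int|\nabla v_j|$. By Lemma \ref{overlap},
\[
\sum d_j^2\le4\sum\cD(v_j)\,|\{v_j>0\}|\le CKM^2 .
\]
So the metric $\lambda\sum d_j\chi_{B(a_j,2)}$ has area at most $CKM^2$. Let $S=f^{-1}(\{|w|\le1/2\})$. A path $\gamma$ from $S$ to $\IS$ has length, in this metric, at least
\[
\sum_{B_j\cap\gamma\ne\emptyset}d_j\ge\diam f(\gamma)\ge1/2 .
\]
Hence $\Mod(\ID\setminus S)\ge1/(CKM^2)$, and Gr\"otzsch's theorem bounds the hyperbolic diameter of $S$. The hypotheses are unchanged when $f$ is followed by a M\"obius automorphism of $\ID$, so the bound holds for the preimage of every unit ball. Thus $f$ is a quasi-isometry of the hyperbolic plane, and it extends to a homeomorphism of $\overline\ID$ \cite[III.H.3]{BH}.

\medskip

{\em Distortion.} We use the polygon method of Reich and Strebel \cite{RS}. Choose $n\ge4$ points $z_i\in\IS$, and call the complementary open arcs {\em sides}. Let $T$ be the quasiconformal self-map of $\ID$ with $T(z_i)=f(z_i)$ whose maximal distortion $K_n$ is least. It suffices to prove $K_n\le CKM^2$. For then, as the $z_i$ become dense, a subsequence of the maps $T$ converges to the required extension.

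Suppose $K_n>1$. Teichm\"uller's theorem provides rational quadratic differentials $\varphi\,dz^2$ and $\psi\,dw^2$, real along $\IS$, whose poles are simple and lie among the $z_i$ and the $f(z_i)$ respectively. In their natural coordinates $T$ is $x+iy\mapsto K_nx+iy$. So their $L^1(\ID)$ norms satisfy $\|\psi\|=K_n\|\varphi\|$.

All but finitely many vertical trajectories of $\varphi$ in $\ID$ are cross-cuts joining two sides. Together with its reflection, such a cross-cut forms a closed trajectory, and this is shortest in its free homotopy class on the punctured sphere \cite[\S17]{S}. The cross-cut is therefore a $\varphi$-shortest arc in $\ID$ between those sides.

Let $s_j$ be the diameter of $B_j$ in the path metric $|\varphi|^{1/2}|dz|$ on $\ID$. By subharmonicity and M\"obius invariance, $s_j^2\le C\int_{B(a_j,2)}|\varphi|$. Put $\varrho=\sum s_j|\nabla v_j|$. By Lemma \ref{overlap},
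\begin{equation}\label{rho}
\int\varrho^2\le CM\sum s_j^2\,\cD(v_j)\le CKM^2\|\varphi\| .
\end{equation}
Let $\beta$ be a vertical cross-cut of $\psi$. The arcs $T^{-1}(\beta)$ and $f^{-1}(\beta)$ join the same sides, and $T$ preserves vertical length. Chains of the balls $B_j$ meeting $f^{-1}(\beta)$ connect points arbitrarily near its two ends, where $\varphi$ is bounded. Hence
\[
{\rm length}_\psi(\beta)={\rm length}_\varphi(T^{-1}\beta)\le\sum_{f(B_j)\cap\beta\ne\emptyset}s_j .
\]
For almost every $\beta$, each $v_j$ is absolutely continuous along $\beta$, vanishes at its ends, and is at least $1$ on $\beta\cap f(B_j)$. The last sum is then at most $\int_\beta\varrho\,|dw|$. Integrating over the trajectories, we find
\[
\|\psi\|\le\int\varrho\,|\psi|^{1/2}\le\|\psi\|^{1/2}\Big(\int\varrho^2\Big)^{1/2}.
\]
With (\ref{rho}) this gives $K_n=\|\psi\|/\|\varphi\|\le CKM^2$. \eop

\section{The exceptional sets}

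\begin{theorem}\label{main}
Let $E\subset\ID$ be measurable.
\begin{enumerate}
\item[(a)] Suppose $M(E)<\infty$. Let $f:\ID\to\ID$ be a homeomorphism of finite distortion with $K(z,f)\le K$ a.e.\ outside $E$. Assume that $E$ is tame or that $K(z,f)$ is locally exponentially integrable. Then $f$ extends to a homeomorphism of $\overline\ID$ and
\[
K^*(f)\le CKM(E)^2 .
\]
\item[(b)] We have $C^{-1}M(E)^{1/2}\le\Lambda(E)\le CM(E)^2$, and neither exponent can be improved.
\item[(c)] If $M(E)=\infty$, there is a homeomorphism $f$ of $\overline\ID$, locally quasiconformal in $\ID$ and with $\mu_f=0$ a.e.\ outside $E$, such that $f|\IS$ is not quasisymmetric.
\end{enumerate}
\end{theorem}

We prove the three parts in turn, leaving the exponents to Section \ref{exponents}.

\subsection{Sufficiency}

Write $M=M(E)$ and fix $a\in\ID$. Cover $B(a,2)$ by boundedly many unit balls and take the maximum of the functions given by Lemma \ref{test}(i). We obtain a compactly supported $u$ with $u=1$ on $B(a,2)$, $\nabla u=0$ a.e.\ on $E$ and $\cD(u)\le CM$. Extend it by zero to $\IC$. By Lemma \ref{change} and Theorem \ref{criterion}, it is enough to find a {\em Lipschitz} function $v$, with compact support in $\ID$ and equal to $1$ on $B(a,1)$, such that
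\begin{equation}\label{lip}
\int\max\{K,K(z,f)\}\,|\nabla v|^2\le CKM .
\end{equation}

Suppose first that $E$ is tame. Choose $r<1$ so that $u$ is supported in $\{|z|<r\}$. Consider the domains $\{|z|>r\}$ and $B(a,2)$, and the finitely many components of $O$ which meet $\{|z|\le r\}$. The union $S$ of their closures contains $E$, and $u$ is constant on each of them. Domains carrying different constants have disjoint closures. Otherwise every small circle about a common point would meet both, which forces $\cD(u)=\infty$. So there is a smooth function $\theta$ equal to the appropriate constant near each closure.

A plane domain is not thin at any boundary point \cite[Theorem 3.8.3]{R}, and the quasicontinuous representative of $u$ is finely continuous quasi-everywhere. Hence $u-\theta=0$ quasi-everywhere on $S$. By \cite[Theorem 9.1.3]{AH}, $u-\theta$ is a $W^{1,2}$-limit of functions $\chi\in C_c^\infty(\IC\setminus S)$. For a suitable such $\chi$, the function $v=\theta+\chi$ is locally constant near $E$ and satisfies (\ref{lip}).

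Now suppose that $K(z,f)$ is locally exponentially integrable. We use Lipschitz truncation, following Zhikov's approach to weighted Sobolev spaces; see \cite{ZS}. Let $G_\tau$ be the set where the Hardy--Littlewood maximal function of $|\nabla u|$ exceeds $\tau$. There is a $C\tau$-Lipschitz function $u_\tau$ equal to $u$ a.e.\ outside $G_\tau$. For large $\tau$, the set $G_\tau$ lies in any prescribed neighbourhood of the support of $\nabla u$. So $u_\tau=1$ on $B(a,1)$, while $G_\tau$ and the support of $u_\tau$ lie in a fixed compact set $S\subset\ID$. For $v=u_\tau$, the left side of (\ref{lip}) is at most
\[
K\cD(u)+CK\tau^2\int_{G_\tau}K(z,f).
\]
Take $p$ with $\int_Se^{pK(z,f)}<\infty$. Splitting at the level $K(z,f)=(6/p)\log\tau$ gives
\[
\tau^2\int_{G_\tau}K(z,f)\le\frac6p\,|G_\tau|\,\tau^2\log\tau+O(1/\tau).
\]
The maximal theorem gives $\int^\infty\tau|G_\tau|\,d\tau<\infty$, whereas $\int^\infty d\tau/(\tau\log\tau)=\infty$. So the right side tends to zero along a sequence, and (\ref{lip}) follows. This proves (a), and with it the upper bound in (b). \eop

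\subsection{The lower bound}

Assume $\Lambda=\Lambda(E)<\infty$. Fix $t>0$ and put $\sigma=1+t\chi_E$. We first show that for every real $v\in W^{1,2}(\ID)$ there is $v'$ with
\begin{equation}\label{trace}
v'-v\in W^{1,2}_0(\ID),\qquad \cD(v')\le\Lambda\int\sigma^{-1}|\nabla v|^2 .
\end{equation}
We may suppose that $v$ minimises the integral on the right for its boundary values. It then has a conjugate $v^*$ with $\nabla v^*=\sigma^{-1}(-v_y,v_x)$. The map $v+iv^*$ is quasiregular, with Beltrami coefficient vanishing off $E$. So $v+iv^*=H\circ f$, where $H$ is holomorphic and $f$ is one of the maps in the definition of $\Lambda$. Integrating Jacobians gives $\cD({\rm Re}\,H)=\int\sigma^{-1}|\nabla v|^2$. Let $G$ be a $\Lambda$-quasiconformal extension of $f|\IS$, and put $v'={\rm Re}\,H\circ G$. The inequality in (\ref{trace}) is clear. The first assertion follows on approximating $H(z)$ by $H(rz)$.

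By M\"obius invariance it suffices to bound $\capa_E(B)$ for $B=B(0,1)$. Let $u$ minimise $\int\sigma|\nabla u|^2$ among the functions in $W_0^{1,2}(\ID)$ equal to $1$ on $B$, and call the minimum $m_t>1$. Every competing function $\chi$ satisfies
\begin{equation}\label{flux}
\int\sigma\nabla u\cdot\nabla\chi=m_t .
\end{equation}
Hence the conjugate $u^*$, defined on $\ID\setminus\overline B$ by $\nabla u^*=\sigma(-u_y,u_x)$, has period $\pm m_t$. Fix a smooth $\eta:\ID\to[0,1]$ which is $0$ near $\overline B$ and $1$ near $\IS$. For a positive integer $k$, the function $g=\eta\exp(2\pi iku^*/m_t)$ is single valued, and
\[
\int\sigma^{-1}|\nabla g|^2\le\cD(\eta)+\frac{4\pi^2k^2}{m_t},\qquad
\Big|\int J_g\Big|=\frac{\pi k}{m_t}\Big|\int\sigma\nabla u\cdot\nabla(\eta^2)\Big|=\pi k .
\]
The last equality is (\ref{flux}) with $\chi=1-\eta^2$.

Apply (\ref{trace}) to the real and imaginary parts of $g$. The integral of the Jacobian depends only on the boundary values, and its absolute value is at most half the Dirichlet integral. Therefore
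\[
2\pi k\le\Lambda\big(\cD(\eta)+4\pi^2k^2/m_t\big).
\]
The choice $k=\lceil\sqrt{m_t}\,\rceil$ gives $m_t\le C\Lambda^2$. As $t\to\infty$, a weak limit of the minimisers $u$ is admissible for $\capa_E(B)$ and has energy at most $C\Lambda^2$. \eop

\subsection{Necessity}

Let $M(E)=\infty$. We claim that some $\zeta\in\IS$ has $M(E\cap N)=\infty$ for every open neighbourhood $N$. If not, cover $\IS$ by finitely many open sets $N_i$ with $M(E\cap N_i)<\infty$. Lemma \ref{test}(i) gives admissible functions for $\capa_{E\cap N_i}(B(a,1))$ with bounded energy, vanishing outside $B(a,R)$, where $R$ is independent of $a$ and $i$. When $|a|$ is near $1$, the disk $B(a,R)$ lies in some $N_i$, so the corresponding function is admissible for $E$. The remaining unit balls lie inside a circle close to $\IS$. Cover that circle by finitely many unit balls centred on it, take the maximum of their admissible functions, and redefine it to be $1$ inside the circle. This shows $M(E)<\infty$, a contradiction.

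We may take $\zeta=1$. Put $N_\delta=\{|z-1|<\delta|z+1|\}$. By (b), $\Lambda(E\cap N_\delta)=\infty$ for all $\delta>0$. Normalise quasiconformal self-maps of $\ID$ to fix $0$ and $-1$, and extend them to the sphere by reflection. We use the following fact.

\medskip

\noindent$(*)$ {\em Given a normalised $f$ and $\epsilon>0$, there is $\delta>0$ such that every normalised $g$ with $\mu_g=\mu_f$ outside $N_\delta$ satisfies $|g-f|\le\epsilon$ on $\overline\ID$.}

\medskip

\noindent Indeed, $g\circ f^{-1}$ fixes $0,-1,\infty$ and is conformal outside $f(\overline{N_\delta})$. By normality, as $\delta\to0$ such maps tend to the identity locally uniformly away from $f(1)$. Being homeomorphisms, they then do so uniformly on the sphere.

Start with $f_0={\rm id}$ and $\delta_1=1/2$. Suppose that $f_{n-1}$ is $L$-quasiconformal and that its coefficient vanishes outside $E\setminus N_{\delta_n}$. Choose a normalised $h$ with $\mu_h=0$ outside $E\cap N_{\delta_n}$ and $K^*(h)>nL$. By $(*)$ and semicontinuity we may assume $\mu_h=0$ near $1$. Let $f_n$ be the normalised map with coefficient $\mu_{f_{n-1}}+\mu_h$. Then $f_n\circ h^{-1}$ is $L$-quasiconformal, so $K^*(f_n)>n$. Choose $\epsilon_n<1/n$ so that $K^*>n$ for all homeomorphisms within $\epsilon_n$ of $f_n$. Finally choose $\delta_{n+1}<\delta_n/2$ so that $\mu_{f_n}=0$ on $N_{\delta_{n+1}}$ and $(*)$ holds for $f_n$ and $\epsilon_n$.

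Now $|f_p-f_n|\le\epsilon_n$ for $p>n$, so the sequence has a uniform limit $f$. Away from $1$ the coefficients are locally independent of $n$ for large $n$. So on the sphere minus $\{1\}$ the map $f$ is injective and locally quasiconformal, and $\mu_f=0$ a.e.\ in $\ID\setminus E$. As $f$ is open there and continuous at $1$, it is injective everywhere. Since $K^*(f)>n$ for every $n$, part (c) is proved. \eop

\subsection{Consequences}

Kl\'en and Martin ask what happens to the boundary values when the distortion is bounded outside a cusp. As far as quasisymmetry is concerned, no cusp is thin enough.

\begin{corollary}
If $E$ contains a domain which is not relatively compact in $\ID$, the conclusion of Theorem \ref{main}(c) holds.
\end{corollary}

\pf We may assume $E$ is that domain. If a unit ball meets $E$, its admissible functions equal $1$ on $E$ and so cannot have compact support. By Lemma \ref{test}(i) there are none. \eop

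In the other direction, rings which surround unit balls need not be disjoint.

\begin{corollary}
Let $f:\ID\to\ID$ be a homeomorphism. Suppose each unit ball is surrounded by a ring in $\ID$ of modulus at least $Q$ on which $f$ is $K$-quasiconformal. Then $f$ extends homeomorphically to $\overline\ID$ and $K^*(f)\le CK/Q^2$.
\end{corollary}

\pf Apply Theorem \ref{criterion} to the potentials of slightly smaller rings. \eop

\section{Examples}

\subsection{Sharpness of the constants}\label{ellipses}

We build on the ellipse example of \cite{KM}. Recall that $L(x+iy)=x+i\kappa y$, $\kappa\ge1$, is extremal for its boundary values on an ellipse $\Omega$. Indeed, if $G$ is $K'$-quasiconformal with the same boundary values, integration along vertical chords gives
\[
\kappa|\Omega|\le\int_\Omega|G_y|\le\big(K'|\Omega|\,|L(\Omega)|\big)^{1/2}=(K'\kappa)^{1/2}|\Omega| .
\]

Let $r=e^{-m}$ and $S_K(x+iy)=x+iKy$. The maps $J_\pm(z)=z\pm r^2/z$ are univalent for $|z|>r$, and on $|z|=\rho$ they agree with the linear maps $z\pm(r/\rho)^2\bar z$. On $\IS$, the map $S_K\circ J_-$ is linear with distortion $K\coth m$. Its inverse, preceded by a Riemann map, gives equality in Theorem \ref{germ}.

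Now let $m>Q$. Let $\Omega$ be the interior of $J_+(\IS)$, and let $E$ be the closed ellipse bounded by $J_+(\{|z|=e^{-Q}\})$, so that $\Mod(\Omega\setminus E)=Q$. Put
\begin{equation}\label{extremal}
f=S_K\circ J_-\circ J_+^{-1}\quad\mbox{on }\overline\Omega\setminus E,
\end{equation}
and extend $f$ linearly over $E$. Then $f$ is quasiconformal, with distortion $K$ off $E$. On $\partial\Omega$ it equals
\[
L(x+iy)=x\tanh m+iKy\coth m .
\]
So $K^*(f)=K\coth^2m$. Letting $m\to Q$ proves that Theorem \ref{sharp} is sharp.

\subsection{Sharpness of the exponents}\label{exponents}

Suppose $u_0\in W_0^{1,2}(\ID)$ satisfies $0\le u_0\le1$ and $u_0=1$ on $E$. Its maximum with the ordinary potential of a unit ball is admissible, so
\begin{equation}\label{finite}
M(E)\le M(\emptyset)+\cD(u_0).
\end{equation}
For instance, a dense union of open disks with summable capacities has $M(E)<\infty$, although it is not separated in modulus.

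Take $K=1$, $Q<1$ and $m=2Q$ in (\ref{extremal}). Then $M(E)\le C/Q$ by (\ref{finite}), while $\Lambda(E)\ge\coth^22Q\ge1/(4Q^2)$. So the exponent $2$ cannot be lowered.

For the other exponent let $n\ge2$ and
\[
E_n=\{\rho e^{i\theta}:1/3\le\rho\le1-n^{-2},\ \sin n\theta\ge0\}.
\]
Each of these $n$ sectors meets $B(0,1)$, so an admissible function for that ball is $1$ on $E_n$. Integration along radii gives $M(E_n)\ge n^2$.

Let $\Phi$ be the radial homeomorphism which sends the radii $1,e^{-1/n},e^{-2/n}$ to $1,1-n^{-2},1/3$, is affine in logarithmic coordinates between them, and is a dilation on the innermost disk. It is $Cn$-quasiconformal and fixes $\IS$ pointwise. In logarithmic coordinates scaled by $n$, the set $\Phi^{-1}(E_n)$ consists of the rectangles $[-2,-1]\times[2k\pi,(2k+1)\pi]$. It is therefore $Q_0$-separated for an absolute $Q_0$. If $\mu_f=0$ off $E_n$, Theorem \ref{sharp} gives $K^*(f)=K^*(f\circ\Phi)\le Cn$. Thus $\Lambda(E_n)\le CM(E_n)^{1/2}$, which completes the proof of Theorem \ref{main}.

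\subsection{Irregular sets and irregular maps}\label{gap}

\begin{theorem}
There are a relatively closed set $E\subset\ID$ with $M(E)<\infty$ and a homeomorphism $f:\ID\to\ID$ of finite distortion, with $K(z,f)\in L^1_{loc}$ and $K(z,f)\le3$ a.e.\ off $E$, which does not have quasisymmetric boundary values.
\end{theorem}

The construction uses two functions whose gradients live on disjoint sets. This idea comes from the examples of the Lavrentiev gap due to Zhikov and to Balci, Diening and Surnachev; see \cite{BDS}.

\medskip

\pf By conformal invariance we may work in the strip $P=\{-1<x<2\}$. Let $X\subset[0,1]$ be the middle-half Cantor set, with Cantor function $F$ extended by $0$ and $1$. Let $Y$ be the union of the integer translates of the middle-third Cantor set, with Cantor function $G$ satisfying $G(y+1)=G(y)+1$. Put $r=\frac12\dist(y,Y)$, $s=\frac12\dist(x,X)$ and
\[
\phi(x,y)=\frac12\int_{-1}^1F(x+\tau r)\,d\tau,\qquad v(x,y)=\frac12\int_{-1}^1G(y+\tau s)\,d\tau .
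\]
Let $E=\{x+iy\in P:\dist(x,X)\le r\}$. Then $\phi$ is locally constant off $E$, and $v$ is locally constant near each point of $E\setminus(X\times Y)$.

Both functions are continuous. They are locally Lipschitz off $X\times Y$, a set missed by almost all horizontal and vertical lines. Differentiating, and using the monotonicity of $F$ and $G$, we find a.e.
\[
|\phi_y|\le\phi_x=\frac{F(x+r)-F(x-r)}{2r},\qquad |v_x|\le v_y=\frac{G(y+s)-G(y-s)}{2s}.
\]
As $\int\phi_x\,dx=1$, we have $\phi\in W^{1,1}_{loc}$. Also $v_y\le Cs^{d-1}$ with $d=\log2/\log3>1/2$, and $v_y$ has integral $1$ over each period. So the energy of $v$ over one period is at most
\[
C\int_{-1}^2s^{d-1}dx\le C\sum_{n\ge0}2^n4^{-nd}<\infty .
\]

We check that $M(E)<\infty$. If $B(a,2)$ misses $E$, an ordinary cut-off function is admissible for $B(a,1)$. Otherwise, as $E\subset\{-\frac12\le x\le\frac32\}$, the ball $B(a,1)$ lies in a rectangle $-1+\delta\le x\le2-\delta$, $|y-{\rm Im}\,a|\le R$, with absolute $\delta<1/2$ and $R$. Fix $\xi\in C_c^\infty(-1,2)$ equal to $1$ on $[-1+\delta,2-\delta]$, and $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-R-2,R+2]$. Since $|v-y|\le2$, the function $\xi(x)\chi(v-{\rm Im}\,a)$ is admissible, with energy bounded independently of $a$.

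Now put $f(x+iy)=x+y_+\phi(x,y)+iy$. This is a $W^{1,1}_{loc}$ homeomorphism of $P$ onto $\{-1<x<2+y_+\}$. We have $J_f=1+y_+\phi_x\ge1$ and $|Df|\le CJ_f$, so $K(z,f)\le CJ_f\in L^1_{loc}$. Off $E$ the derivative is a shear with parameter at most $1$, so $K(z,f)\le3$ there.

Consider the two boundary segments of $P$ with $n\le y\le2n$. The paths joining them have modulus at least $n/3$. The image of the left segment has length $n$ and lies at distance at least $n$ from the image of the right one. So the paths joining the images have modulus at most $C$. No quasiconformal map has these boundary values. \eop

\section{Distortion and topology}

Let $\Omega$ be a Jordan domain in a hyperbolic Riemann surface $\Sigma$. As in \cite{KM}, $\Mod_\Sigma(\Omega)$ denotes the supremum of $\Mod(U\setminus\overline\Omega)$ over the simply connected domains $U\subset\Sigma$ containing $\overline\Omega$.

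\begin{theorem}\label{surface}
Let $f:\Sigma\to\tilde\Sigma$ be a homeomorphism of finite distortion with $K(z,f)\le K$ a.e.\ outside $\Omega$, and let $\Mod_\Sigma(\Omega)\ge Q$. Then $f$ is homotopic to a $K\coth^2Q$-quasiconformal map. For every $K\ge1$ and $Q>0$ this bound is best possible, even among closed surfaces.
\end{theorem}

\pf For $0<Q'<Q$ choose an analytically bounded Jordan domain $\Delta\supset\overline\Omega$ with $\Mod(\Delta\setminus\overline\Omega)\ge Q'$. Replacing $f$ in $\Delta$ by Lemma \ref{surgery} gives a $K\coth^2Q'$-quasiconformal map. In particular $\tilde\Sigma$ is hyperbolic. The new map is joined to $f$ by a homotopy supported in $\overline\Delta$. So it has a lift to $\ID$ within bounded hyperbolic distance of a fixed lift of $f$, inducing the same isomorphism of covering groups. These lifts all have the same boundary values. As $Q'\to Q$ a subsequence converges, and the limit descends to the required map.

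For sharpness take $Q<Q_1<m$, and let $f$, $E$ and $L$ be as in (\ref{extremal}) with $Q_1$ in place of $Q$. Inscribe in the source ellipse a linear image $P_n$ of a regular $2n$-gon. Let $T_n$ map $P_n$ onto the ellipse, linearly along each ray from $0$. Both $T_n$ and $LT_nL^{-1}$ are $(1+o(1))$-quasiconformal as $n\to\infty$. The map
\[
f_n=(LT_nL^{-1})^{-1}\circ f\circ T_n:P_n\to L(P_n)
\]
equals $L$ on $\partial P_n$ and has distortion at most $K+o(1)$ outside $T_n^{-1}(E)$. For large $n$ this set is surrounded in $P_n$ by a ring of modulus at least $Q$.

Identify opposite sides of each polygon by translations. Then $f_n$ becomes a map of closed surfaces, homotopic to the Teichm\"uller map $L$, whose distortion is $K\coth^2m$. By the measurable Riemann mapping theorem, we can follow $f_n$ by a $(1+o(1))$-quasiconformal map so as to reduce its distortion outside $T_n^{-1}(E)$ to at most $K$. The least distortion in the resulting homotopy class is $K\coth^2m+o(1)$. Let $n\to\infty$ and then $m\to Q$. \eop

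\end{document}
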